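\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Nm}{\mathfrak{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof of Kane's Asymptotic for Linear Equations in Primes from Chebotarev Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kane's asymptotic formula for the number of solutions of a linear equation in primes with prescribed Artin symbols, including its error term and its almost-all form in two variables. The main simplification is to truncate Vaughan's identity at a power of $\log X$, after which the classical estimates of Weyl and Vinogradov suffice.
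\end{abstract}

\section{Introduction and Statement of Results}

The model for counting prime solutions of a linear equation is the three primes theorem (see \cite[Chapter 3]{Vaughan}).

\begin{thm}[Vinogradov]\label{VinThm}
For fixed $A>0$ and integers $N\geq 2$,
$$
\sum_{p_1+p_2+p_3=N}\ \prod_{i=1}^3\log p_i=\frac{N^2}{2}\prod_{p|N}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\nmid N}\Big(1+\frac1{(p-1)^3}\Big)+O\Big(\frac{N^2}{\log^{A}N}\Big).
$$
\end{thm}

The main term is the density of real solutions multiplied by one local density for each prime. Kane \cite{Kane} showed that a formula of the same shape holds when each variable is confined to a Chebotarev class. His exponential sum estimates were later used by Ji, Kazdan and McDonald \cite{JKM} to study such primes in Beatty sequences. Frei, K\"onig and Tinkov\'a \cite{FKT} have treated systems of linear forms in these primes, using the theory of nilsequences.

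Our purpose is to give a simpler proof of Kane's theorem, which reads as follows.

\begin{thm}[Kane]\label{mainThm}
Let $a_1,\ldots,a_k$ be non-zero integers with greatest common divisor $1$. For each $i$, let $K_i/\Q$ be a finite Galois extension with group $G_i$ and maximal abelian subextension $K_i^a$, and let $\cC_i$ be a conjugacy class of $G_i$. Write $D\geq1$ for the least common multiple of the discriminants of the $K_i^a$, and $H_i\subseteq(\Z/D\Z)^*$ for the coset that corresponds to the image of $\cC_i$ in $\Gal(K_i^a/\Q)$. For $X>1$ and $N\in\Z$, put
\begin{align*}
C_\infty&=\Big(\sum a_i^2\Big)^{-1/2}\,\mathrm{vol}_{k-1}\Big\{x\in[0,X]^k:\sum a_ix_i=N\Big\},\\
C_D&=\frac{D}{\prod|H_i|}\,\#\Big\{x\in H_1\times\cdots\times H_k:\sum a_ix_i\equiv N \bmod D\Big\},\\
C_p&=\frac{p}{(p-1)^k}\,\#\Big\{x\in((\Z/p\Z)^*)^k:\sum a_ix_i\equiv N\bmod p\Big\}\qquad(p\nmid D).
\end{align*}
Let $A>0$. If $k\geq3$, then
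\begin{equation}\label{mainEqn}
\sum_{\substack{p_i\leq X\\ [K_i/\Q,p_i]=\cC_i\\ \sum a_ip_i=N}}\prod_{i=1}^k\log p_i=\Big(\prod_{i=1}^k\frac{|\cC_i|}{|G_i|}\Big)C_\infty C_D\prod_{p\nmid D}C_p+O\big(X^{k-1}\log^{-A}X\big).
\end{equation}
If $k=2$, then \eqref{mainEqn} holds outside a set of $O(X\log^{-A}X)$ integers $N$. The implied constants are independent of $X$ and $N$.
\end{thm}

In \cite{Kane}, $C_\infty$ is written as $(\sum a_i^2)^{-1}$ times the integral of the contraction of $dx_1\wedge\cdots\wedge dx_k$ with $(a_1,\ldots,a_k)$. On the hyperplane this form is $(\sum a_i^2)^{1/2}$ times Euclidean volume, so the two definitions agree. Like Kane, we rely on Siegel's theorem, so the constants we obtain are ineffective.

\section{Overview}

We first recall where the work lies in \cite{Kane}, and then explain how most of it can be avoided.

\subsection{Kane's Proof}

Kane passes from a Chebotarev class to sums $\sum\Lambda_L(\mf a)\xi(\mf a)e^{2\pi i\alpha\Nm\mf a}$ over the ideals of a number field $L$. When $\alpha$ is near a rational of small denominator (he calls such $\alpha$ \emph{smooth}), the standard theory of Hecke $L$-functions applies. The difficulty lies with the remaining, \emph{rough}, values of $\alpha$.

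For these he uses Vaughan's identity with cutoff $X^{2/5}$. This produces sums over ideals at frequencies $m\alpha$, with $m$ as large as $X^{4/5}$, and some of these frequencies are no longer rough. Two Diophantine lemmas and a lemma on the divisibility of norms are needed to control the exceptional $m$. The first of them also enters an inductive proof of a Weyl inequality and the treatment of the bilinear term. To get the main term he builds a sieve model for the primes, compares it with the primes at all frequencies, and counts solutions in the model by inclusion-exclusion. Estimates for smooth numbers are used in both the comparison and the count.

\subsection{Outline of Our Proof}

Only a power of $\log X$ has to be saved, so the cutoff in Vaughan's identity may itself be a power of $\log X$. The multipliers $m$ are then so small that \emph{every} $m\alpha$ is rough, and there is no exceptional set to study. We also collect ideals by their norms before applying the identity. The bilinear term is then an ordinary bilinear form over $\Z$, and its estimate does not involve $L$.

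One sum over ideals remains. A line meets the usual fundamental domain for the units in a bounded number of intervals, so Weyl differencing bounds this sum directly, with no boundary terms. Finally, we read off the local densities from the qualitative Chebotarev theorem and use the ordinary circle method. No sieve model is needed.

Several ideas are borrowed. The reduction to characters of $L$ is due to Deuring \cite{Deuring} and MacCluer \cite{MacCluer}. The plan of combining it with Vaughan's identity and with Weyl sums along lattice lines is Kane's. Browning and Matthiesen \cite{BM} also study norm forms by intersecting a fundamental domain with lines. The freedom to take small parameters in Vaughan's identity is familiar, and Lemmas \ref{roughLem}, \ref{WeylLem} and \ref{bilinearLem} and the method of Section \ref{proofSec} are classical \cite[Chapters 2 and 3]{Vaughan}. Our contribution is to show that these tools are enough.

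Section \ref{prelimSec} lists the classical results that we quote and states two exponential sum estimates. These are proved in Section \ref{approxSec}, and Theorem \ref{mainThm} is deduced in Section \ref{proofSec}. No step relies on \cite{Kane}.

\section{Preliminaries}\label{prelimSec}

Until Section \ref{proofSec} we work with one Galois extension $K/\Q$, with group $G$ and maximal abelian subextension $K^a$, and one conjugacy class $\cC$. We let $\cP$ be the set of unramified primes with $[K/\Q,p]=\cC$, and put $\delta=|\cC|/|G|$. We fix $c\in\cC$, and write $L$ for its fixed field and $d=[L:\Q]$.

\subsection{Notation}

We take $X$ to be large, and write $\cL=\log X$ and $e(x)=e^{2\pi ix}$. The distance from $x$ to $\Z$ is $\|x\|$, the norm of an ideal is $\Nm\mf a$, and $*$ is Dirichlet convolution. Implied constants may depend on the fields, on the $a_i$, and on any fixed exponents $A,B,E$ in the statement at hand. They never depend on $X$, $N$, $\alpha$ or $Q$. For the $j$-fold divisor function we freely use the bound $\sum_{n\leq x}\tau_j(n)^2\ll x\cL^{O(1)}$, valid for fixed $j$ and $x\ll X$.

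\subsection{Class Field Theory and $L$-functions}

Let $D$ be a positive multiple of the discriminant of $K^a$, so that $K^a\subseteq\Q(\zeta_D)$. For a multiple $M$ of $D$, let $H(M)$ be the set of $b\in(\Z/M\Z)^*$ for which $\zeta_M\mapsto\zeta_M^b$ agrees with $c$ on $K^a$. Then $H(D)$ is the coset in Theorem \ref{mainThm}, $H(M)$ is its preimage in $(\Z/M\Z)^*$, and $|H(M)|=\phi(M)/[K^a:\Q]$.

The extension $K/L$ is cyclic with group $\langle c\rangle$. By Artin reciprocity there is a non-zero ideal $\mf m$ of $L$ such that, for each character $\xi$ of $\langle c\rangle$, the function $\xi(\mf a)=\xi([K/L,\mf a])$ is a character of the narrow ray class group modulo $\mf m$. We set $\xi(\mf a)=0$ if $\mf a$ is not prime to $\mf m$. Let $\Lambda_L$ and $\mu_L$ be the von Mangoldt and M\"obius functions on ideals.

Our one quantitative input from $L$-functions is the Siegel--Walfisz theorem for $L$, which goes back to Mitsui \cite{Mitsui}.

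\begin{thm}\label{SWThm}
Fix $E>0$. If $\chi$ is a Dirichlet character modulo $M\leq\cL^E$ and $0\leq x\leq X$, then
$$
\sum_{\Nm\mf a\leq x}\Lambda_L(\mf a)\xi(\mf a)\chi(\Nm\mf a)=\varepsilon x+O(X\cL^{-E}),
$$
where $\varepsilon=1$ if the ray class character $\xi\cdot(\chi\circ\Nm)$ is principal, and $\varepsilon=0$ otherwise.
\end{thm}

The principal case is the prime ideal theorem, and a proof of the other case is written out in \cite[Proposition 1]{Smith}. (One may assume $x\geq\sqrt X$, and passing to the primitive character changes the sum by $O(\cL^2)$.) As over $\Q$, the ingredients are the classical zero-free region \cite[Theorems 5.13 and 5.35]{IK} and Siegel's bound for an exceptional zero. The theorem is used only for smooth $\alpha$, just as in the proof of Theorem \ref{VinThm}.

\subsection{From Ideals to Integers}

\begin{defn}
For a character $\xi$ of $\langle c\rangle$, let
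$$
f_\xi(n)=\sum_{\Nm\mf a=n}\xi(\mf a),\quad g_\xi(n)=\sum_{\Nm\mf a=n}\mu_L(\mf a)\xi(\mf a),\quad\lambda_\xi(n)=\sum_{\Nm\mf a=n}\Lambda_L(\mf a)\xi(\mf a).
$$
\end{defn}

We drop the subscript when $\xi$ is fixed. These are the coefficients of $L(s,\xi)$, $1/L(s,\xi)$ and $-L'(s,\xi)/L(s,\xi)$. Hence $g$ is the convolution inverse of $f$, and $\lambda*f=f\log$. The Euler products show that $|f|,|g|\leq\tau_d$ and $|\lambda|\leq d\Lambda$.

\begin{lem}\label{DeuringLem}
We have
$$
\sum_{n\leq X}\Big|1_{\cP}(n)\log n-\delta\sum_\xi\overline{\xi}(c)\lambda_\xi(n)\Big|\ll\sqrt X.
$$
\end{lem}
\begin{proof}
Higher prime powers contribute $O(\sqrt X)$, so it is enough to show that the summand vanishes at each prime $p$ that is unramified in $K$ and prime to $\mf m$. By orthogonality, $\sum_\xi\overline\xi(c)\lambda_\xi(p)=\ord(c)\,n_p\log p$, where $n_p$ counts the primes $\mf p$ of $L$ with norm $p$ and $[K/L,\mf p]=c$.

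Such a $\mf p$ is inert in $K$, and the prime above it has Frobenius $c$ over $\Q$. Conversely, a prime of $K$ above $p$ with Frobenius $c$ has decomposition field $L$, so it lies over such a $\mf p$. Thus $n_p$ counts the primes of $K$ above $p$ with Frobenius $c$. There are none unless $p\in\cP$. If $p\in\cP$, the $|G|/\ord(c)$ primes above $p$ are shared equally among the elements of $\cC$, and so $\ord(c)\,n_p=1/\delta$.
\end{proof}

\subsection{The Sum $S$}

\begin{defn}
For real $\alpha,\theta$ and rational $r$, let
$$
S(\alpha)=\sum_{p\leq X,\ p\in\cP}e(\alpha p)\log p,\qquad I(\theta)=\int_0^Xe(\theta t)\,dt,
$$
$$
\gamma(r)=\frac1{|H(M)|}\sum_{b\in H(M)}e(rb),
$$
where $M$ is any positive multiple of $D$ with $Mr\in\Z$.
\end{defn}

The choice of $M$ does not matter, because for $M|M'$ the map $H(M')\to H(M)$ is onto and has fibers of equal size.

\begin{defn}
For real $Q\geq1$, we call $\alpha$ \emph{$Q$-rough} if $\|q\alpha\|>Q/X$ for all integers $1\leq q\leq Q$. (This forces $Q<X$.)
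\end{defn}

Theorem \ref{mainThm} will follow from the next two estimates.

\begin{thm}\label{smoothThm}
Fix $B>0$ and let $Q=\cL^B$. If $r\in\Q$ has denominator at most $Q$ and $\theta\ll Q/X$, then
$$
S(r+\theta)=\delta\gamma(r)I(\theta)+O(XQ^{-4}).
$$
\end{thm}

\begin{thm}\label{roughThm}
Let $\eta=1/(d2^d)$. For every $Q\geq1$ and every $Q$-rough $\alpha$,
$$
S(\alpha)\ll XQ^{-\eta/8}\cL^{O(1)}.
$$
\end{thm}

\section{Approximation of $S$}\label{approxSec}

We prove Theorem \ref{smoothThm} in Section \ref{smoothSec} and Theorem \ref{roughThm} in Section \ref{roughSec}.

\subsection{Smooth Frequencies}\label{smoothSec}

\begin{proof}[Proof of Theorem \ref{smoothThm}]
Put $E=6B$. We claim that if $D|M$, $M\leq\cL^E$ and $0\leq x\leq X$, then
\begin{equation}\label{APEqn}
\sum_{\substack{p\leq x,\ p\in\cP\\ p\equiv b\bmod M}}\log p=\delta\,\frac{1_{H(M)}(b)}{|H(M)|}\,x+O(X\cL^{-E}).
\end{equation}
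This is trivial if $(b,M)>1$. Otherwise, detect the congruence with Dirichlet characters and apply Lemma \ref{DeuringLem} and Theorem \ref{SWThm}. The sum becomes $\kappa x+O(X\cL^{-E})$, for a number $\kappa=\kappa(M,b)$ that is independent of $x$ and $X$.

To find $\kappa$, fix $M$ and $b$ and let $x=X\to\infty$. Since $K\cap\Q(\zeta_M)=K^a$, the group $\Gal(K(\zeta_M)/\Q)$ consists of the pairs in $G\times(\Z/M\Z)^*$ that agree on $K^a$, and it has order $|G||H(M)|$. It contains $\cC\times\{b\}$ if $b\in H(M)$, and is disjoint from this set otherwise. The Chebotarev density theorem now gives the value of $\kappa$ claimed in \eqref{APEqn}.

Take $M$ to be $D$ times the denominator of $r$. Multiplying \eqref{APEqn} by $e(rb)$ and summing over $b$ gives
$$
\sum_{p\leq x,\ p\in\cP}e(rp)\log p=\delta\gamma(r)x+O(XQ^{-5}).
$$
Partial summation inserts the factor $e(\theta p)$, and multiplies the error by $O(1+|\theta|X)=O(Q)$.
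\end{proof}

\subsection{Rough Frequencies}\label{roughSec}

Throughout this Section, $\alpha$ is $Q$-rough and $T=X^{1/d}$.

\subsubsection{A Lemma on Rational Approximation}

\begin{lem}\label{roughLem}
\textup{(a)} If $m$ is an integer and $1\leq|m|\leq R\leq Q$, then $m\alpha$ is $(Q/R)$-rough.

\textup{(b)} If $Y,Z\geq1$ and $YZ\leq X$, then
$$
\sum_{|n|\leq Y}\min(Z,\|n\alpha\|^{-1})\ll(X/Q+Y+Z)\cL.
$$
\end{lem}
\begin{proof}
Part (a) is immediate from the definition. For (b), Dirichlet's theorem gives coprime $a,q$ with $1\leq q\leq X/Q$ and $|q\alpha-a|\leq Q/X\leq1/q$. Roughness forces $q>Q$. As $n$ runs over an interval of length $q/2$, the points $n\alpha$ are $1/(2q)$-separated modulo $1$, so they contribute $O(Z+q\cL)$. The whole sum is therefore $\ll(Y/q+1)(Z+q\cL)$, and (b) follows from $Q<q\leq X/Q$.
\end{proof}

\subsubsection{Lemmas on Exponential Sums}

The first two lemmas are the estimates of Weyl and Vinogradov, in the form that we need.

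\begin{lem}\label{WeylLem}
Fix a non-zero integer $c_0$. If $P$ is a real polynomial with leading term $c_0t^d$ and $\mathcal I$ is a set of at most $T$ consecutive integers, then
$$
W:=\sum_{t\in\mathcal I}e(\alpha P(t))\ll_{c_0} TQ^{-\eta}\cL^{O(1)}.
$$
\end{lem}
\begin{proof}
We may assume $Q\geq d!|c_0|$. Then $\theta=d!c_0\alpha$ is $Q/(d!|c_0|)$-rough. If $d=1$, we get $W\ll\|\theta\|^{-1}\ll X/Q$. If $d\geq2$, Weyl differencing $d-1$ times \cite[Lemma 2.3]{Vaughan} and summing the resulting geometric series gives
$$
|W/T|^{2^{d-1}}\ll\frac1X\sum_{|h_1|,\ldots,|h_{d-1}|<T}\min\big(T,\|h_1\cdots h_{d-1}\theta\|^{-1}\big).
$$
The terms with $h_1\cdots h_{d-1}=0$ contribute $O(1/T)$. Group the others by $n=|h_1\cdots h_{d-1}|$. By Cauchy--Schwarz and Lemma \ref{roughLem}(b), they contribute
\begin{align*}
&\ll\frac1X\Big(\sum_{n\leq X/T}\tau_{d-1}(n)^2\Big)^{1/2}\Big(T\sum_{n\leq X/T}\min(T,\|n\theta\|^{-1})\Big)^{1/2}\\
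&\ll(1/Q+1/T)^{1/2}\cL^{O(1)}.
\end{align*}
Since $T\geq Q^{1/d}$, we conclude that $|W/T|^{2^{d-1}}\ll Q^{-1/(2d)}\cL^{O(1)}$.
\end{proof}

\begin{lem}\label{bilinearLem}
Let $1\leq U\leq Q$. Suppose that $u(n)$ and $v(n)$ vanish for $n\leq U$ and are $O(\tau_{d+1}(n)\cL)$ for $n\leq X$. Then
$$
\sum_{mn\leq X}u(m)v(n)e(\alpha mn)\ll XU^{-1/2}\cL^{O(1)}.
$$
\end{lem}
\begin{proof}
Split the sum into $O(\cL)$ parts $\Sigma_Z$ in which $Z<m\leq2Z$, where $U\leq Z\leq X/U$, and put $Y=X/Z$. Apply Cauchy--Schwarz in $m$ and expand the square. For given $n,n'$ the variable $m$ runs over an interval, so
$$
|\Sigma_Z|^2\ll Z\cL^{O(1)}\sum_{n,n'\leq Y}|v(n)v(n')|\min\big(Z,\|(n-n')\alpha\|^{-1}\big).
$$
By the inequality $|v(n)v(n')|\leq|v(n)|^2+|v(n')|^2$ and Lemma \ref{roughLem}(b), this is
$$
\ll ZY(X/Q+Y+Z)\cL^{O(1)}\ll X^2U^{-1}\cL^{O(1)}.
$$
Taking square roots and summing over $Z$ proves the lemma.
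\end{proof}

The third lemma is the only place where the geometry of $L$ is used. Its bound is in terms of $X$ even when $x$ is smaller, a loss that we will be able to afford.

\begin{lem}\label{idealLem}
Uniformly for $1\leq x\leq X$,
$$
\sum_{n\leq x}f(n)e(\alpha n)\ll XQ^{-\eta}\cL^{O(1)}.
$$
The same bound holds with $f\log$ in place of $f$.
\end{lem}
\begin{proof}
The second claim follows from the first by partial summation. For the first, it suffices to bound $\sum e(\alpha\Nm\mf a)$ over the integral ideals of norm at most $x$ in one narrow ray class modulo $\mf m$.

Fix an integral ideal $\mf b$ in the inverse class, and $y_0\in\mf b$ with $y_0\equiv1\bmod\mf m$. The integral ideals in our class are the $\mf a=y\mf b^{-1}$ with $y\in y_0+\mf{bm}$ non-zero and totally positive. Here $\mf a$ determines $y$ up to the group of totally positive units congruent to $1$ modulo $\mf m$. Let $\epsilon_1,\ldots,\epsilon_\nu$ be a basis of this group modulo torsion, and let $w$ be the order of its torsion subgroup. By Dirichlet's unit theorem, the equations
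$$
\log|\sigma y|=\ell_0(y)+\sum_{j=1}^\nu\ell_j(y)\log|\sigma\epsilon_j|\qquad(\sigma:L\hookrightarrow\C)
$$
define $\ell_0(y),\ldots,\ell_\nu(y)$ as fixed real linear combinations of the $\log|\sigma y|$, with $\ell_0(y)=\frac1d\log|N_{L/\Q}(y)|$. So each ideal in our sum comes from exactly $w$ non-zero elements $y\in y_0+\mf{bm}$ that satisfy
\begin{equation}\label{domainEqn}
\sigma y>0\ \ (\sigma\text{ real}),\qquad\ell_0(y)\leq\tfrac1d\log(x\Nm\mf b),\qquad0\leq\ell_j(y)<1\ \ (j\geq1).
\end{equation}

Fix a $\Z$-basis $\omega_1,\ldots,\omega_d$ of $\mf{bm}$, and write $y=y_1+t\omega_1$ with $y_1=y_0+t_2\omega_2+\cdots+t_d\omega_d$. Conditions \eqref{domainEqn} give $\sigma y\ll T$ for all $\sigma$, and hence $t,t_2,\ldots,t_d\ll T$. Fix one of the $O(T^{d-1})$ possible values of $y_1$. Then
$$
\Nm\mf a=(\Nm\mf b)^{-1}\prod_\sigma(\sigma y_1+t\,\sigma\omega_1)
$$
is a polynomial in $t$ of degree $d$. Its leading coefficient $N_{L/\Q}(\omega_1)/\Nm\mf b$ does not depend on $y_1$, and is a non-zero integer because $\omega_1\in\mf b$.

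We claim that \eqref{domainEqn} restricts $t$ to a union of $O(1)$ intervals, uniformly in $y_1$ and $x$. Regard $t$ as real, and cut $\R$ at the at most $d$ points where some $\sigma y_1+t\,\sigma\omega_1$ vanishes. Each $\ell_j$ is a linear combination of the logarithms of the $d$ real quadratics $|\sigma y_1+t\,\sigma\omega_1|^2$. Its derivative is thus a rational function with numerator of degree less than $2d$. Unless this derivative is identically zero, cut at its zeros as well. On each of the $O(1)$ resulting open intervals, the signs of the real $\sigma y$ are constant and every $\ell_j$ is monotone, so \eqref{domainEqn} defines a subinterval. Counting cut points as intervals, we have the claim.

The admissible integers $t$ therefore form $O(1)$ blocks of at most $T$ consecutive integers. Apply Lemma \ref{WeylLem} to each block and sum over $y_1$.
\end{proof}

\subsubsection{The Bound on $S$}

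\begin{proof}[Proof of Theorem \ref{roughThm}]
By Lemma \ref{DeuringLem} and the inequality $Q<X$, it is enough to prove the stated bound for $\sum_{n\leq X}\lambda(n)e(\alpha n)$, for each $\xi$.

Put $U=Q^{\eta/4}$, and let the subscripts $\leq$ and $>$ denote restriction to $n\leq U$ and $n>U$. Let $v=\lambda_>*f=f\log-\lambda_\leq*f$. Since $\lambda_>=g*v$, we have Vaughan's identity
$$
\lambda=\lambda_\leq+g_\leq*(f\log)-(g_\leq*\lambda_\leq)*f+g_>*v.
$$
For $n\leq X$, each of $g$, $v$ and $g_\leq*\lambda_\leq$ is $O(\tau_{d+1}(n)\cL)$. Sum the identity against $e(\alpha n)$ over $n\leq X$. The first term gives $O(U)$, and $U\leq X^{1/8}$. The last gives $O(XU^{-1/2}\cL^{O(1)})$ by Lemma \ref{bilinearLem}. Each of the middle two gives
$$
\ll\cL\sum_{m\leq U^2}\tau_{d+1}(m)\Big|\sum_{n\leq X/m}f(n)(\log n)^je(m\alpha n)\Big|,
$$
with $j=1$ or $j=0$. By Lemma \ref{roughLem}(a), every $m\alpha$ here is $(Q/U^2)$-rough. Lemma \ref{idealLem} therefore bounds this expression by
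$$
U^2\cdot X(Q/U^2)^{-\eta}\cL^{O(1)}=XU^{2\eta-2}\cL^{O(1)}\leq XU^{-1}\cL^{O(1)}.
$$
As $U^{-1/2}=Q^{-\eta/8}$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{mainThm}}\label{proofSec}

Let $k\geq2$, take $D$ as in Theorem \ref{mainThm}, and let $S_i$, $\gamma_i$, $\delta_i$ and $H_i(M)$ be the objects attached to $(K_i,\cC_i)$. We identify the local factors first, and then apply the circle method.

\subsection{The Local Factors}

\begin{defn}
For $q\geq1$, let
$$
\cA(q)=\sum_re(-Nr)\prod_{i=1}^k\gamma_i(a_ir),
$$
where $r$ runs over the elements of order $q$ in $\Q/\Z$. Put $\rho=1$ if $k\geq3$. If $k=2$, assume $N\neq0$ and put $\rho=\tau_2(|N|)$.
\end{defn}

\begin{lem}\label{seriesLem}
We have $\sum_qq^{1/2}|\cA(q)|\ll\rho$ and $\sum_q\cA(q)=C_D\prod_{p\nmid D}C_p$.
\end{lem}
\begin{proof}
Suppose that $p^j$ exactly divides $q$, where $j\geq2$ and $p^j\nmid D$. Choose $i$ with $p\nmid a_i$, and let $M=\mathrm{lcm}(q,D)$. Then $M/p$ is divisible by $D$ and by every prime factor of $M$, so $H_i(M)$ is invariant under translation by $M/p$. For $r$ of order $q$ we have $e(a_irM/p)\neq1$, and hence $\gamma_i(a_ir)=0$.

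Thus $\cA(q)=0$ unless $q=q_0m$, with $q_0|D$ and $m$ squarefree and prime to $D$. In that case the Chinese Remainder Theorem gives $H_i(Dm)=H_i\times\prod_{p|m}(\Z/p\Z)^*$, and so
$$
\cA(q)=\cA(q_0)\prod_{p|m}\cA(p).
$$
By orthogonality of additive characters, $\sum_{q_0|D}\cA(q_0)=C_D$, and $1+\cA(p)=C_p$ for $p\nmid D$. The second assertion therefore follows from the first.

If $p\nmid Da_1\cdots a_k$ and $r$ has order $p$, then $\gamma_i(a_ir)=-1/(p-1)$ for all $i$. Hence $|\cA(p)|\leq(p,N)(p-1)^{-k}$, which is at most $(p,N)p^{1/4-k}$ once $p$ exceeds a constant. Bounding $\cA(q_0)$ and the finitely many other $\cA(p)$ trivially, we get
$$
q^{1/2}\cA(q)\ll(q,N)\,q^{3/4-k}.
$$
For $k\geq3$ the right side is at most $q^{-5/4}$. For $k=2$ its sum over $q$ is at most $\sum_{h|N}h\sum_{n\geq1}(hn)^{-5/4}\ll\tau_2(|N|)$.
\end{proof}

\begin{lem}\label{integralLem}
We have $C_\infty\leq X^{k-1}$, and for $Q\geq1$,
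$$
\int_{-Q/X}^{Q/X}e(-N\theta)\prod_{i=1}^kI(a_i\theta)\,d\theta=C_\infty+O(X^{k-1}/Q).
$$
\end{lem}
\begin{proof}
Projecting onto the first $k-1$ coordinates gives
$$
C_\infty=|a_k|^{-1}\,\mathrm{vol}\Big\{x\in[0,X]^{k-1}:\Big(N-\sum_{i<k}a_ix_i\Big)/a_k\in[0,X]\Big\}\leq X^{k-1}.
$$
This is the value at $N$ of the convolution on $\R$ of the $k$ functions $t\mapsto|a_i|^{-1}1_{[0,X]}(t/a_i)$. The convolution is continuous, since $k\geq2$, and its Fourier transform is $\prod I(a_i\theta)\ll\min(X,|\theta|^{-1})^k$. By Fourier inversion the integral over all of $\R$ equals $C_\infty$. The range $|\theta|>Q/X$ contributes $O((X/Q)^{k-1})$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{mainThm}]
If $|N|>X\sum|a_i|$, then $C_\infty$ and the left side of \eqref{mainEqn} both vanish, so we assume $N\ll X$. For bounded $X$ the theorem is then trivial, so we take $X$ large.

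Let $Q=\cL^B$. By Lemma \ref{roughLem}(a) and Theorem \ref{roughThm}, we can fix $B\geq4A+2$ so large that
\begin{equation}\label{supEqn}
S_1(a_1\alpha)\ll X\cL^{-2A-1}\qquad\text{for all $Q$-rough }\alpha.
\end{equation}
Let $\mf M\subset\R/\Z$ be the union of the arcs of radius $Q/X$ about the rationals with denominator at most $Q$. These arcs are disjoint and have total length $O(Q^3/X)$. Every point outside them is $Q$-rough. The left side of \eqref{mainEqn} equals
$$
\int_{\R/\Z}e(-N\alpha)\prod_{i=1}^kS_i(a_i\alpha)\,d\alpha=J(N)+J'(N),
$$
where $J$ is the integral over $\mf M$ and $J'$ the integral over its complement.

Theorem \ref{smoothThm} and Lemmas \ref{integralLem} and \ref{seriesLem} give
\begin{align}
J(N)&=\Big(\prod_i\delta_i\Big)\Big(\sum_{q\leq Q}\cA(q)\Big)\big(C_\infty+O(X^{k-1}/Q)\big)+O(X^{k-1}/Q)\notag\\
&=\Big(\prod_i\delta_i\Big)C_\infty C_D\prod_{p\nmid D}C_p+O\big(\rho X^{k-1}\cL^{-2A-1}\big),\label{majorEqn}
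\end{align}
since $\sum_{q>Q}|\cA(q)|\ll\rho Q^{-1/2}\leq\rho\cL^{-2A-1}$.

To bound $J'$, note that $S_i\ll X$, and that $\int_0^1|S_i(a_i\alpha)|^2d\alpha\ll X\cL$ by Parseval's identity. If $k\geq3$, apply \eqref{supEqn} to $S_1$ and Cauchy--Schwarz to $S_2S_3$. This yields
$$
J'(N)\ll X\cL^{-2A-1}\cdot X\cL\cdot X^{k-3}=X^{k-1}\cL^{-2A},
$$
which together with \eqref{majorEqn} proves \eqref{mainEqn}.

If $k=2$, Bessel's inequality and \eqref{supEqn} give
$$
\sum_N|J'(N)|^2\leq\int_{(\R/\Z)\setminus\mf M}|S_1(a_1\alpha)S_2(a_2\alpha)|^2d\alpha\ll X^3\cL^{-4A-1}.
$$
So $|J'(N)|\leq X\cL^{-A}$ with $O(X\cL^{-A})$ exceptions. Since $\sum_{0<|N|\ll X}\tau_2(|N|)\ll X\cL$, we also have $N\neq0$ and $\rho\leq\cL^{A+1}$ with $O(X\cL^{-A})$ exceptions. For every remaining $N$, \eqref{majorEqn} gives \eqref{mainEqn}.
\end{proof}

\end{document}
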